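\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Antiholomorphic involutions without classification]
{Antiholomorphic involutions of spherical homogeneous spaces without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group with maximal compact subgroup $K$.
Akhiezer and P\"uttmann proved that an affine homogeneous space $G/H$ is spherical
exactly when some antiholomorphic involution preserves all its $K$-orbits, and that
the involution can be made equivariant for a Weyl involution of $K$. Their proof
depends on the classification of reductive spherical subgroups. We give a short
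uniform proof, in which the classification is replaced by a count of roots and
Whitehead's lemma.
\end{abstract}
\maketitle

\section{Introduction}

Consider a continuous action of a connected compact Lie group $K$ by holomorphic
transformations of an irreducible reduced complex space $X$. The $K$-module $\OO(X)$
is {\it multiplicity free} if no two distinct irreducible submodules are isomorphic.
J.~Faraut and E.~G.~F.~Thomas \cite{FT} deduced this property from the condition

\medskip
\noindent
(FT) some antiholomorphic map $\mu:X\to X$ with $\mu^2={\rm Id}$ sends every
$K$-orbit to itself.

\medskip
\noindent
An involutive automorphism $\theta$ of $K$ is a {\it Weyl involution} if it inverts
all elements of some maximal torus. Weyl involutions exist and form one conjugacy
class under inner automorphisms. A map $\mu$ is {\it $\theta$-equivariant} if
$\mu(kx)=\theta(k)\mu(x)$ for all $k\in K$ and $x\in X$.

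Let $G=K^\C$. An algebraic subgroup $H\subset G$ and the variety $G/H$ are
{\it spherical} if a Borel subgroup of $G$ has an open orbit in $G/H$. The main
theorem of D.~Akhiezer and A.~P\"uttmann \cite{AP} says that an affine variety $G/H$
is spherical if and only if it satisfies (FT), and that $\mu$ can then be taken
$\theta$-equivariant. We give a new proof of this result, see Theorem \ref{main}.

The difficulty is to find a Weyl involution preserving $H$. In \cite{AP} it is
taken from the paper of Akhiezer and E.~B.~Vinberg \cite{AV}, which rests on the
classification of reductive spherical subgroups. The later extension to Stein
manifolds \cite{A} uses \cite{AV} in the same way. A second route is due to Akhiezer
and S.~Cupit-Foutou \cite{AC}. They show that the complex conjugation $\sigma$
defining the split form of $G$ maps any spherical subgroup to a conjugate one. For
this they apply I.~Losev's uniqueness theorem for spherical homogeneous spaces
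\cite{L}, a deep result which was reproved by moduli theory in \cite{AvC}.

We construct the involution directly, see Theorem \ref{adapted}. The Chevalley
generators of $\Lie H$ are sums of root vectors of $G$, and we make their
coefficients real, one generator at a time. A dimension count shows that the
relations between two generators are equations with at most two terms. Such
equations allow us to rotate the phases of the coefficients continuously, and by
Whitehead's lemma the rotation comes from a maximal torus of $K$. No cases are
distinguished.

Apart from textbook Lie theory and function theory, we use three classical facts
about homogeneous spaces $G/H$. None of them involves a classification or an
involution.
\begin{itemize}
\item[(A)] $G/H$ is affine if and only if $H$ is reductive (Matsushima and
Onishchik, see \cite{M}).
\item[(B)] An affine variety $G/H$ is spherical if and only if $\C[G/H]$ is
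multiplicity free \cite{VK}. The $K$-finite holomorphic functions on $G/H$ are
matrix coefficients, hence regular, so one may replace $\C[G/H]$ by $\OO(G/H)$.
\item[(C)] A spherical subgroup has finitely many orbits on the flag variety of $G$
(Brion \cite{B1}, Vinberg \cite{V}).
\end{itemize}

Section 2 proves the other result of \cite{AP}, on holomorphically separable spaces,
see Theorem \ref{sep}. There we only shorten the arguments of \cite{FT} and \cite{AP}.
The fixed point argument in Lemma \ref{count} is also of a known kind, compare
\cite[\S7]{B2}. For subgroups of minimal rank, restriction of roots to a maximal
torus of $H$ was studied in \cite{T} and \cite{R}. The use of Whitehead's lemma to
trivialize a family of homomorphisms is classical \cite{NR}, and our passage from
$H^\circ$ to $H$ follows the idea of \cite[\S4]{A}. What we believe to be new is
Lemma \ref{two}(b) and the proof of Proposition \ref{real}.

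\section{$K$-orbits and multiplicities}

Let $X$ and $K$ be as in the introduction, with $(kf)(x)=f(k^{-1}x)$. An
antiholomorphic involution $\mu$ of $X$ defines an antilinear involution of $\OO(X)$,
$$Jf=\overline{f\circ\mu}.$$

\begin{prop}\label{FT}
Condition {\rm (FT)} implies that $\OO(X)$ is multiplicity free.
\end{prop}
\begin{proof}
Let $W,W'\subset\OO(X)$ be isomorphic irreducible submodules. Choose bases $\{f_j\}$
and $\{f_j'\}$ in which $K$ acts by the same unitary matrices. The function
$\sum f_j\overline{f_j'}$ is $K$-invariant, hence $\mu$-invariant. This means that
$$\sum_j f_j(x)\overline{f_j'(y)}=\sum_j Jf_j'(x)\,\overline{Jf_j(y)}$$
for $x=y$. Both sides are holomorphic in $x$ and antiholomorphic in $y$, and the
regular locus of $X$ is connected and dense. So the equality holds for all $x,y$.
As $y$ varies, the left sides span $W$ and the right sides span $JW'$. Thus $W=JW'$.
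The same argument for the pair $W',W'$ gives $W'=JW'$, and so $W=W'$.
\end{proof}

\begin{lem}\label{J}
Suppose that $\OO(X)$ is multiplicity free and that $\mu$ is equivariant for a Weyl
involution $\theta$. Then $JW=W$ for every finite-dimensional submodule
$W\subset\OO(X)$.
\end{lem}
\begin{proof}
We may take $W$ irreducible, with character $\chi$. Since $J(kf)=\theta(k)Jf$, the
space $JW$ is an irreducible submodule with character $\overline{\chi\circ\theta}$.
This character agrees with $\chi$ on a maximal torus inverted by $\theta$. Hence
$JW\simeq W$, and therefore $JW=W$.
\end{proof}

\begin{theorem}\label{sep}
Assume that $X$ is holomorphically separable. Let $\theta$ be a Weyl involution of
$K$ and $\mu$ a $\theta$-equivariant antiholomorphic involution of $X$. Then $\mu$
preserves every $K$-orbit if and only if $\OO(X)$ is multiplicity free.
\end{theorem}
\begin{proof}
One implication is Proposition \ref{FT}. For the other, fix $x\in X$. Let $\nu$ and
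$\nu'$ be the invariant probability measures on $Kx$ and $K\mu(x)$, so that
$\nu'=\mu_*\nu$. Consider the continuous $K$-invariant Hermitian form
$$q(f,g)=\int f\bar g\,d\nu-\int f\bar g\,d\nu'$$
on $\OO(X)$. By Schur's lemma, distinct irreducible submodules are $q$-orthogonal,
and on each irreducible submodule $W$ the form $q$ is either definite or zero. By
Lemma \ref{J}, $W$ contains a vector $f\ne0$ with $Jf=f$. Then $|f\circ\mu|=|f|$,
so $q(f,f)=0$ and $q$ is zero on $W$. The $K$-finite functions are dense in $\OO(X)$,
hence $q=0$.

By the Stone--Weierstrass theorem, the products $f\bar g$ span a dense subspace of
the continuous functions on the compact set $Kx\cup K\mu(x)$. Therefore $\nu=\nu'$.
Comparing supports, we get $Kx=K\mu(x)$.
\end{proof}

\section{Restriction of roots}

Let $H\subset G$ be a reductive spherical subgroup, possibly disconnected, such that
$L=H\cap K$ is a maximal compact subgroup of $H$. Choose maximal tori
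$S\subset L^\circ$ and $T\subset K$ with $S\subset T$. We write
$\mf g,\mf h,\mf t,\mf s$ for the complexified Lie algebras of $K,L,T,S$. Let
$\Delta\subset\mf t^*$ and $\Sigma\subset\mf s^*$ be the root systems of $\mf g$ and
$\mf h$, and fix simple roots $\beta_1,\ldots,\beta_r$ of $\Sigma$. For
$\lambda\in\mf s^*$ put
$$m(\lambda)=\#\{\alpha\in\Delta:\ \alpha|_{\mf s}=\lambda\}.$$
If $\lambda\ne0$, this is the multiplicity of the weight $\lambda$ in the
$\mf h$-module $\mf g$. Thus $m$ is invariant under the Weyl group of $\Sigma$.

\begin{lem}\label{count}
If $E\subset\mf s^*$ is spanned by a (possibly empty) subset of $\Sigma$, then
$$\frac12\sum_{\lambda\in E}m(\lambda)\le\dim E+\#(\Sigma\cap E).$$
\end{lem}
\begin{proof}
Let $R\subset S$ be the subtorus whose complexified Lie algebra $\mf r$ is the
annihilator of $E$. The centralizer $Z$ of $R$ in $G$ is connected and reductive,
and its roots are those $\alpha\in\Delta$ with $\alpha|_{\mf s}\in E$. Take a Borel
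subgroup $B\supset T$ of $G$. Then $F=ZB/B\subset G/B$ is the flag variety of $Z$.
It is fixed pointwise by $R$, and its dimension is the left side of the inequality.

By (C), some $H$-orbit $O\subset G/B$ contains a nonempty open subset of $F$. At a
point $p$ of this subset we have $T_pF\subset(T_pO)^R$. The surjection
$\mf h\to T_pO$ is $R$-equivariant and vanishes on $\mf r$, so $(T_pO)^R$ is a
quotient of $\mf h^R/\mf r$. Hence
$$\dim F\le\dim\mf h^R-\dim\mf r=\dim\mf s+\#(\Sigma\cap E)-\dim\mf r
=\dim E+\#(\Sigma\cap E).\qedhere$$
\end{proof}

\begin{lem}\label{two}
{\rm (a)} No root of $\mf g$ vanishes on $\mf s$. Thus the centralizer of $\mf s$ in
$\mf g$ is $\mf t$.

{\rm (b)} If $j\ne l$ and $m(\beta_j-\beta_l)>0$, then $m(\beta_j)\le2$ or
$m(\beta_l)\le2$.
\end{lem}
\begin{proof}
For (a), take $E=0$ in Lemma \ref{count}. For (b), let $E$ be spanned by $\beta_j$
and $\beta_l$. The root system $\Sigma\cap E$ has $N\ge4$ elements, each conjugate to
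$\beta_j$ or $\beta_l$ under the Weyl group. If (b) fails, then $m\ge3$ on all of
them. Moreover, $m\ge1$ on the two elements $\pm(\beta_j-\beta_l)$ of $E$, which are
not in $\Sigma$. Lemma \ref{count} gives $\frac12(3N+2)\le2+N$, that is, $N\le2$.
This is a contradiction.
\end{proof}

\section{Construction of the involution}

We continue in the setting of Section 3. Let $\tau$ be the antiholomorphic involution
of $G$ with fixed group $K$, so that $\tau(H)=H$. A Weyl involution $\theta$ of $K$
inverting $T$ extends to an algebraic involution of $G$ commuting with $\tau$. Put
$\sigma=\theta\tau$. On $\mf g$ this is an antilinear involutive automorphism. It is
the identity on $i\Lie T$, where the roots are real, so it preserves every root space
$\mf g_\alpha$. It also preserves $\mf s$.

Choose Chevalley generators $x_j,y_j,h_j$ of $[\mf h,\mf h]$, corresponding to the
simple roots $\beta_j$, with $y_j=-\tau(x_j)$. They satisfy
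\begin{equation}\label{chev}
\begin{gathered}
{}[h_j,h_l]=0,\qquad [x_j,y_l]=\delta_{jl}h_j,\\
[h_j,x_l]=\beta_l(h_j)x_l,\qquad [h_j,y_l]=-\beta_l(h_j)y_l.
\end{gathered}
\end{equation}

\begin{prop}\label{real}
The Weyl involution $\theta$ inverting $T$ can be chosen so that $\sigma(x_j)=x_j$
for $j=1,\ldots,r$.
\end{prop}
\begin{proof}
Assume that $\sigma$ fixes $x_1,\ldots,x_{n-1}$, where $1\le n\le r$. We will change
$\theta$ so that $\sigma$ fixes $x_1,\ldots,x_n$. Decompose the generators into
nonzero root vectors of $\mf g$:
$$x_j=\sum_{\alpha\in\Psi_j}u_\alpha,\qquad y_j=\sum_{\alpha\in\Psi_j}v_\alpha,\qquad
u_\alpha\in\mf g_\alpha,\quad v_\alpha=-\tau(u_\alpha)\in\mf g_{-\alpha}.$$
The roots in $\Psi_j$ restrict to $\beta_j$, so $\#\Psi_j\le m(\beta_j)$ and the sets
$\Psi_j$ are disjoint. Since $\sigma^2={\rm Id}$, we have
$$\sigma(u_\alpha)=e^{i\phi_\alpha}u_\alpha,\qquad 0\le\phi_\alpha<2\pi.$$
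For $\alpha\in\Psi_j$ with $j<n$, our assumption gives $\phi_\alpha=0$ and
$\sigma(v_\alpha)=v_\alpha$. For real $s$ define
$$x_n(s)=\sum_{\alpha\in\Psi_n}e^{is\phi_\alpha}u_\alpha,\qquad
y_n(s)=-\tau(x_n(s))=\sum_{\alpha\in\Psi_n}e^{-is\phi_\alpha}v_\alpha.$$

We claim that the relations \eqref{chev} with indices at most $n$ remain true when
$x_n,y_n$ are replaced by $x_n(s),y_n(s)$. The weights with respect to $\mf s$ have
not changed. By Lemma \ref{two}(a), the difference of two elements of $\Psi_n$ is
never a root, so
$$[x_n(s),y_n(s)]=\sum_{\alpha\in\Psi_n}[u_\alpha,v_\alpha]=h_n.$$
Now let $j<n$ and consider the equality
$$0=[x_n,y_j]=\sum_{\alpha\in\Psi_n,\ \alpha'\in\Psi_j}[u_\alpha,v_{\alpha'}].$$
A nonzero term lies in $\mf g_\gamma$, where $\gamma=\alpha-\alpha'$ is a root
restricting to $\beta_n-\beta_j$. For fixed $\gamma$, each of $\alpha,\alpha'$
determines the other. By Lemma \ref{two}(b), at most two nonzero terms lie in
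$\mf g_\gamma$. Hence the nonzero terms cancel in pairs:
$$[u_{\alpha_1},v_{\alpha_1'}]=-[u_{\alpha_2},v_{\alpha_2'}]\ne0.$$
Applying $\sigma$ multiplies the two sides by $e^{i\phi_{\alpha_1}}$ and
$e^{i\phi_{\alpha_2}}$. Therefore $\phi_{\alpha_1}=\phi_{\alpha_2}$, and the same
pairs cancel in $[x_n(s),y_j]$. Thus $[x_n(s),y_j]=0$. Applying $\tau$ gives
$[y_n(s),x_j]=0$, and the claim is proved.

In a finite-dimensional Lie algebra, \eqref{chev} implies the Serre relations. Indeed,
for $j\ne l$ the vector $x_l$ is a lowest weight vector of weight $\beta_l(h_j)$ for
the $\mf{sl}_2$-triple $x_j,h_j,y_j$. So it is killed by $(\ad x_j)^{1-\beta_l(h_j)}$,
and the case of $y_l$ is symmetric. Let $\mf h_n$ be the semisimple subalgebra
generated by the $x_j,y_j$ with $j\le n$. By the claim and Serre's presentation
\cite[\S18.3]{Hu}, there are homomorphisms $\rho_s:\mf h_n\to\mf g$ which send
$x_n,y_n$ to $x_n(s),y_n(s)$ and fix the other generators. They depend smoothly on
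$s$, and $\rho_0$ is the inclusion.

The derivative $D=\frac{d}{ds}\rho_s|_{s=0}$ satisfies $D[x,y]=[Dx,y]+[x,Dy]$.
Whitehead's first lemma, $H^1(\mf h_n,\mf g)=0$, yields $a\in\mf g$ with $Dx=[a,x]$
for all $x\in\mf h_n$. In particular,
$$[a,x_j]=\sum_{\alpha\in\Psi_j}i\phi_\alpha u_\alpha\qquad(j\le n).$$
Both $x_j$ and the right side have $\mf s$-weight $\beta_j$. So we may replace $a$ by
its component of $\mf s$-weight zero, which lies in $\mf t$ by Lemma \ref{two}(a).
Then
$$\alpha(a)=i\phi_\alpha\qquad\text{for all }\alpha\in\Psi_1\cup\dots\cup\Psi_n.$$
The roots are imaginary on $\Lie T$ and real on $i\Lie T$, so we may further replace
$a$ by its component in $\Lie T$.

Put $t=\exp(-a)\in T$ and $\theta'(g)=t\theta(g)t^{-1}$. This automorphism inverts
$T$, and it is involutive because $t\theta(t)=e$. So $\theta'$ is a Weyl involution.
The map $\theta'\tau={\rm Ad}(t)\sigma$ fixes $u_\alpha$ for all
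$\alpha\in\Psi_1\cup\dots\cup\Psi_n$, and hence fixes $x_1,\ldots,x_n$.
\end{proof}

\begin{theorem}\label{adapted}
There is a Weyl involution $\theta$ of $K$, inverting $T$, such that $H$ is stable
under the commuting involutions $\theta$ and $\tau$ of $G$.
\end{theorem}
\begin{proof}
Take $\theta$ from Proposition \ref{real}. Then $\sigma$ preserves $\mf s$ and fixes
all $x_j$ and $y_j$, so $\sigma(H^\circ)=H^\circ$. The variety $G/H^\circ$ is affine
and spherical, and $gH^\circ\mapsto\sigma(g)H^\circ$ is a $\theta$-equivariant
antiholomorphic involution of it. By (B) and Lemma \ref{J}, the associated operator
$J$ preserves the subspace $\C[G/H]\subset\OO(G/H^\circ)$, which is a sum of
finite-dimensional submodules. View $f\in\C[G/H]$ as a function on $G$. For $h\in H$
we get
$$f(\sigma(h))=\overline{Jf(h)}=\overline{Jf(e)}=f(e).$$
Regular functions separate the points of the affine variety $G/H$, so
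$\sigma(h)\in H$. Thus $H$ is stable under $\sigma$, and also under
$\theta=\sigma\tau$.
\end{proof}

We now drop the assumptions of Section 3.

\begin{theorem}\label{main}
Let $G$ be a connected complex reductive group, $K\subset G$ a maximal compact
subgroup, and $\theta$ a Weyl involution of $K$. For an affine homogeneous space
$X=G/H$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is spherical;
\item[(ii)] $X$ has a $\theta$-equivariant antiholomorphic involution preserving
every $K$-orbit;
\item[(iii)] the action of $K$ on $X$ satisfies {\rm (FT)}.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{FT} and (B).
Assume (i). By (A) the group $H$ is reductive. After a change of base point, $K$
contains a maximal compact subgroup of $H$. Let $\theta_0$ be the Weyl involution
given by Theorem \ref{adapted}. Then
$$\mu(gH)=\theta_0\tau(g)H$$
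is a well-defined $\theta_0$-equivariant antiholomorphic involution of $X$. It
preserves every $K$-orbit by (B) and Theorem \ref{sep}. Finally, $\theta$ is
conjugate to $\theta_0$ by the inner automorphism of some $k\in K$, and the map
$x\mapsto k\mu(k^{-1}x)$ satisfies (ii).
\end{proof}

\section{The bound in Lemma \ref{two}: an example}

Proposition \ref{real} uses sphericity only through Lemma \ref{two}. It would be
false if the bound $2$ in that lemma were relaxed to $3$. To see this, let
$H={\rm SO}_5(\C)$ be embedded in $G={\rm SO}_{10}(\C)$ by the adjoint representation.
It is shown in \cite[\S6]{AP} that $G/H$ has no antiholomorphic involution equivariant
for a Weyl involution. Since $H$ is connected, the conclusion of Proposition
\ref{real} fails. On the other hand, $\mf g\simeq\Lambda^2\mf h$ as an $\mf h$-module.
For the simple roots $\beta_1=\varepsilon_1-\varepsilon_2$ and
$\beta_2=\varepsilon_2$, counting weights gives
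$$m(0)=0,\qquad m(\beta_1)=3,\qquad m(\beta_2)=4,\qquad m(\beta_1-\beta_2)=1.$$

\end{document}
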